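# Small-time global exact controllability for incompressible MHD with coupled Navier slip conditions and arbitrary control regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider viscous and resistive incompressible magnetohydrodynamics (MHD) in an arbitrary smoothly bounded domain of dimension two or three, under linearly coupled Navier slip-with-friction conditions. For finite-energy data, we prove small-time global approximate controllability and small-time global exact controllability to trajectories. The controls act on any nonempty open part of the boundary, which may miss boundary components, or in any interior ball. For perfectly conducting walls, no pressure-like term enters the induction equation, and conservation of magnetic flux is the only obstruction. For the other walls, no additional force is needed, while the pressure-like term is shown to be unavoidable.

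## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\in\{2,3\}$, be a bounded domain with smooth boundary $\Gamma$ and outward unit normal $n$. Let $\Gamma_c$ be any nonempty relatively open subset of $\Gamma$. This article determines which states of a conducting fluid in $\Omega$ can be reached in a given time $T>0$ by acting on $\Gamma_c$. Nothing is assumed about the topology of $\Omega$ or the size of the data.

Given $\nu_1,\nu_2,\mu>0$, the velocity $u$ and the magnetic field $B$ satisfy

$$
\begin{cases}
\partial_tu-\nu_1\Delta u+(u\cdot\nabla)u-\mu(B\cdot\nabla)B+\nabla p=0&\text{in }\Omega,\\
\partial_tB-\nu_2\Delta B+(u\cdot\nabla)B-(B\cdot\nabla)u+\nabla q=0&\text{in }\Omega,\\
\operatorname{div}u=\operatorname{div}B=0&\text{in }\Omega,\\
u\cdot n=B\cdot n=0&\text{on }\Gamma\setminus\Gamma_c,\\
\operatorname{curl}u\times n=2[M_1u+L_1B]_{\tan}&\text{on }\Gamma\setminus\Gamma_c,\\
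\operatorname{curl}B\times n=2[M_2u+L_2B]_{\tan}&\text{on }\Gamma\setminus\Gamma_c.
\end{cases}\tag{1.1}
$$

When $N=2$, vector fields are regarded as independent of $x_3$ with zero third component. Curls and vector potentials are then multiples of $e_3$.

**The boundary conditions.** The friction matrices $M_i,L_i$ are smooth and otherwise arbitrary. These conditions were introduced by Rissel and Wang [RW], and $M_2=L_2=0$ describes a perfectly conducting wall. The MHD equations proper contain no term $\nabla q$. We therefore call a trajectory *physical* if $\nabla q=0$ in $\Omega$.

### 1.1. Main results

As in [RW], the boundary controls are implicit. A *trajectory* is the restriction to $\Omega$ of a Leray–Hopf solution in a larger domain $\mathcal E$ that is forced only outside $\overline\Omega$. The state space $L^2_c(\Omega)$ consists of the divergence-free $L^2$ fields that extend to $\mathcal E$. Section 2 gives the definitions. A trajectory is an *admissible target* if its controls are smooth during some interval of time. The zero solution and all uncontrolled solutions are admissible.

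Write $B_0\sim B_1$ if $B_1-B_0=\operatorname{curl}A$ in $\Omega$ for some $A\in H^1(\mathcal E)$ with $A\times n=0$ on $\partial\mathcal E$. By Stokes' theorem, such fields have equal flux through each surface whose edge lies on the uncontrolled wall. Let $\mathcal K_\Omega$ be the space of $h\in L^2(\Omega)$ whose extension by zero is curl-free in $\mathcal E$.

**Theorem 1.1.** *Assume $M_2=L_2=0$. Let $T>0$ and $u_0,B_0\in L^2_c(\Omega)$.*

*(a) Let $u_1,B_1\in L_c^2(\Omega)$. Physical trajectories starting from $(u_0,B_0)$ come arbitrarily close to $(u_1,B_1)$ in $L^2(\Omega)$ at time $T$ if and only if*
$$\int_\Omega(B_1-B_0)\cdot h\,dx=0\qquad\text{for all }h\in\mathcal K_\Omega.\tag{1.2}$$

*(b) Let $(\bar u,\bar B)$ be a physical admissible target. A physical trajectory starting from $(u_0,B_0)$ with $(u,B)(T)=(\bar u,\bar B)(T)$ exists if and only if $B_0\sim\bar B(0)$.*

**Remark 1.2.** If $\Omega$ is simply connected and $\Gamma_c$ is connected, both conditions always hold. In particular, every state can then be driven exactly to zero, in two and three dimensions. In a solid torus controlled on a small disc, or an annulus controlled on two small arcs, (1.2) is a real restriction. Both claims are verified in Section 5.

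**Theorem 1.3.** *Let the four friction matrices be arbitrary, $T>0$, and $u_0,B_0\in L^2_c(\Omega)$. Trajectories of (1.1) starting from $(u_0,B_0)$ come arbitrarily close at time $T$ to every state in $L_c^2(\Omega)^2$. The final state of every admissible target is reached exactly. The function $q$ is harmonic in $\Omega$.*

The term $\nabla q$ cannot be removed from this statement.

**Proposition 1.4.** *Suppose that $[M_2v]_{\tan}\ne0$ or $[L_2v]_{\tan}\neq0$ for some tangent vector $v$ at a point of $\Gamma\setminus\overline{\Gamma_c}$. Then there is a smooth initial state from which no physical trajectory starts, whatever the controls and the time $T$.*

Theorems 1.1 and 1.3 rest on a result about interior controls. For any smoothly bounded domain $\mathcal E$, let $\mathsf H$ be the space of divergence-free $L^2$ fields tangent to $\partial\mathcal E$. Put
$$\mathcal K=\{h\in\mathsf H:\ \operatorname{curl}h=0\text{ in }\mathcal E,\quad[M_2^\top h]_{\tan}=[L_2^\top h]_{\tan}=0\text{ on }\partial\mathcal E\}.$$
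This space is finite-dimensional, and it is trivial if $\mathcal E$ is simply connected. Given an open set $\omega\subset\mathcal E$, a *solenoidal control* is a pair $(\xi,\operatorname{curl}E)$ with $\xi\in L^2(0,T;L^2(\omega))$ and $E\in L^2(0,T;H^1_0(\omega))$, extended by zero.

**Theorem 1.5.** *Let $\omega\subset\mathcal E$ be nonempty and open, $T>0$, and $u_0,B_0\in\mathsf H$. Consider (1.1) in $\mathcal E$, with the boundary conditions imposed on all of $\partial\mathcal E$ and a solenoidal control on the right-hand side of the first two equations.*

*(a) A state $(u_1,B_1)\in\mathsf H\times\mathsf H$ is approximately reachable from $(u_0,B_0)$ at time $T$ if and only if $B_1-B_0\perp\mathcal K$.*

*(b) The final state of an admissible target $(\bar u,\bar B)$ of this system is exactly reachable if and only if $\bar B(0)-B_0\perp\mathcal K$.*

*If $M_2=L_2=0$, then $\nabla q=0$ for all solutions.*

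**Remark 1.6.** Deleting the magnetic component from the proofs gives the same results, with no obstruction, for the Navier–Stokes equations with Navier slip conditions. To our knowledge, this is new both for interior controls and for boundary controls that miss a component of $\Gamma$. The no-slip problem of J.-L. Lions is not addressed. Our controls are smooth in the approximate statements, and square integrable in time in the exact ones.

### 1.2. Related literature and organization of the article

The closest work is [RW]. Its Theorem 1.2 gives approximate controllability without $\nabla q$ for simply connected planar domains, connected $\Gamma_c$, and $M_2=L_2=0$. Its Theorem 1.5 covers other configurations, at the following price:

- $\Gamma_c$ meets every component of $\Gamma$, and $\nabla q$ is present;
- an additional force acts inside $\Omega$ when $M_2\ne0$;
- for $N=3$, the data are in $H^3$ except under special assumptions on the domain and the friction.

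Its Theorem 2.5 provides solenoidal interior controls in an annulus. Rissel and Wang ask whether their first theorem extends to $N=3$ and to general $M_2,L_2$, and whether exact controllability holds. The results above answer these questions.

Liao [L] proved null controllability in a rectangle, for no-slip velocities, with the help of small distributed forces. Liao, Sueur and Zhang [LSZ] proved approximate null controllability of non-resistive MHD in simply connected domains. For ideal MHD we refer to [KNV, Ri, KO]; a flux obstruction to controllability appears already in [KNV]. For the Navier–Stokes equations with slip, Coron's approximate result [C2] was made exact by Coron, Marbach and Sueur [CMS], for boundary controls meeting every component of $\Gamma$.

We use Coron's return method [C1], the boundary layer expansion of Iftimie and Sueur [IS], and the principle from [Ma, CMS] that a layer with vanishing moments dissipates quickly. In [CMS, RW], the moments are removed by controls, so each boundary point has to be transported to the control region. Here the return flow retraces its own path, and the mean of the layer cancels by symmetry. A related choice of base flow with vanishing time moments was made for a rectangle in [CMSZ].

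The local step applies the Carleman estimate of Imanuvilov, Puel and Yamamoto [IPY] to the vorticity, as those authors did for the Stokes system. Local results were obtained by Guerrero [Gu] for Navier–Stokes with slip, and by Badra [Ba] for MHD with no-slip velocities and solenoidal magnetic controls. Neither covers (1.1).

**Organization of this article.** Section 2 sets up the weak solutions. Section 3 proves approximate controllability, and Section 4 proves local exact controllability. Section 5 concludes the main results. Two regularity lemmas are proved in the Appendix.

## 2. Preliminaries

Replacing $B$ by $\sqrt\mu B$ and rescaling $L_1,M_2$, we assume $\mu=1$. The norm and inner product of $L^2(\mathcal E)$ are $\|\cdot\|$ and $(\cdot,\cdot)$.

### 2.1. Domain and data extensions

Choose a small function $0\le\alpha\in C^\infty(\Gamma)$ with $\{\alpha>0\}=\Gamma_c$, and set
$$\mathcal O=\{x+rn(x):x\in\Gamma_c,\ 0<r<\alpha(x)\},\qquad\mathcal E=\Omega\cup\Gamma_c\cup\mathcal O.$$
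Then $\mathcal E$ is smoothly bounded and diffeomorphic to $\Omega$. The friction matrices are extended smoothly to $\partial\mathcal E$, with $M_2=L_2=0$ in Theorem 1.1. Except for Remark 1.2, any other smooth extension would serve equally well.

We define $L_c^2(\Omega)$ as the set of restrictions of fields $v\in L^2(\mathcal E)$ with $v\cdot n=0$ on $\partial\mathcal E$ and $\operatorname{div}v\in C_c^\infty(\mathcal O)$. This is the type of extension used in [RW, Section 2.3].

The space contains every divergence-free $v\in L^2(\Omega)$ whose normal trace has compact support in $\Gamma_c$. Indeed, let $D\subset\mathcal O$ be a thin Lipschitz cylinder over a neighborhood of this support. Solve $\Delta\vartheta=\sigma$ in $D$, with Neumann data matching $v\cdot n$ on the base and zero elsewhere, for a compatible $\sigma\in C_c^\infty(D)$. Then extend $v$ by $\nabla\vartheta$ in $D$ and by zero in $\mathcal O\setminus D$.

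### 2.2. Function spaces

Let $\mathbb P$ be the Leray projector onto $\mathsf H$. Let $\mathsf H_{\rm har}$ be the subspace of curl-free fields in $\mathsf H$, with orthogonal projector $\mathbb P_0$, and put $\mathsf H_{\rm curl}=\mathsf H\ominus\mathsf H_{\rm har}$. We use the following classical facts [ABDG, DL].

- $\mathsf H_{\rm har}$ is finite-dimensional. Its elements are smooth on $\overline{\mathcal E}$ and analytic in $\mathcal E$.
- $\|v\|_{H^1}\le C(\|v\|+\|\operatorname{curl}v\|)$ for $v\in\mathsf H$. More generally, an $L^2$ field with divergence and curl in $H^k$, and with vanishing normal or tangential trace, belongs to $H^{k+1}$.
- $\mathsf H_{\rm curl}$ is the closure of $\operatorname{curl}C_c^\infty(\mathcal E)$. It consists exactly of the fields $v=\operatorname{curl}A$ with $A\in H^1$ and $A\times n=0$, and one can choose $\|A\|_{H^1}\le C\|v\|$.

In a collar of $\partial\mathcal E$, let $d$ be the distance to the boundary and set $n=-\nabla d$. Functions on $\partial\mathcal E$ are extended constantly along normals and multiplied by a fixed cutoff in $d$, without change of notation. Define
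$$\mathcal DS=\operatorname{curl}(S\times n).$$
For a smooth tangent field $g$ on $\partial\mathcal E$,
$$\mathcal D(d\,g)\in\mathsf H_{\rm curl},\qquad\mathcal D(d\,g)=-g\ \text{ on }\partial\mathcal E.\tag{2.1}$$

We work with pairs $U=(u,B)$ and $\Phi=(\varphi,\psi)$, on which differential operators and projectors act componentwise. Set
$$\mathcal H=\mathsf H\times\mathsf H,\qquad\mathcal V=\mathcal H\cap H^1,\qquad\mathcal X=\{U\in\mathcal H:B\perp\mathcal K\}.$$
With $\nu=\operatorname{diag}(\nu_1,\nu_2)$, $\mathcal M_iU=2[M_iu+L_iB]_{\tan}$ and $\mathcal M=(\mathcal M_1,\mathcal M_2)$, define
$$a(U,\Phi)=(\nu\operatorname{curl}U,\operatorname{curl}\Phi)-\int_{\partial\mathcal E}\nu\mathcal MU\cdot\Phi,$$
$$\mathcal N(U)=\big((u\cdot\nabla)u-(B\cdot\nabla)B,\ -\operatorname{curl}(u\times B)\big).$$
The derivative of $\mathcal N$ at $U$ is denoted by $\mathcal N'(U)$. The trace inequality $\|R\|_{L^2(\partial\mathcal E)}^2\le C\|R\|\|R\|_{H^1}$ and integration by parts give, for $R\in\mathcal V$ and tangent $U$,
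$$a(R,R)\ge c\|R\|_{H^1}^2-C\|R\|^2,\qquad(\mathcal N(R),R)=0,\qquad|(\mathcal N'(U)R,R)|\le C\int_{\mathcal E}|\nabla U||R|^2.\tag{2.2}$$

### 2.3. Weak controlled trajectories

In $\mathcal E$ we consider
$$\begin{cases}\partial_tU+\nu\operatorname{curl}\operatorname{curl}U+\mathcal N(U)+(\nabla p,\nabla q)=F,\qquad\operatorname{div}U=\sigma&\text{in }\mathcal E,\\U\cdot n=0,\qquad\operatorname{curl}U\times n=\mathcal MU&\text{on }\partial\mathcal E.\end{cases}\tag{2.3}$$
The controls are $F=(\xi,\eta)\in L^2(0,T;L^2)$ and $\sigma=(\sigma_1,\sigma_2)\in C([0,T];C^\infty(\overline{\mathcal E}))$, where $\sigma$ has zero spatial mean. Let $Z(t)$ be the pair of gradients with $\operatorname{div}Z=\sigma$ and $Z\cdot n=0$.

A *Leray–Hopf solution* is a field $U=Z+W$, with $W\in C_w([0,T];\mathcal H)\cap L^2(0,T;\mathcal V)$, such that
$$\frac{d}{dt}(W,\Phi)+a(U,\Phi)+(\mathcal N(U),\Phi)=(F,\Phi)\qquad\text{for all }\Phi\in\mathcal V,$$
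and
$$\tfrac12\|W(t)\|^2+\int_{t_0}^t\big[a(U,W)+(\mathcal N(U)-\mathcal N(W),W)\big]\le\tfrac12\|W(t_0)\|^2+\int_{t_0}^t(F,W).\tag{2.4}$$
The inequality is required for $t_0=0$ and almost every $t_0$, and for all $t>t_0$. For $\sigma=0$, this is the usual notion.

By (2.2), Galerkin's method provides such solutions from every state in $Z(0)+\mathcal H$; compare [RW, Section 2.4]. A solution can be stopped at any time and continued by another one. A *trajectory* of (1.1) is the restriction to $\Omega$ of a solution with $F=0$ in $\Omega$ and $\sigma(t)\in C_c^\infty(\mathcal O)$. In Theorem 1.5, we take $\sigma=0$.

**Lemma 2.1.** *Let $U$ be a Leray–Hopf solution, and let $U^a=Z+W^a$ with $W^a\in H^1(0,T;\mathcal H)\cap L^2(0,T;H^2)$. Define*
$$\langle\mathcal R,\Phi\rangle=(\partial_tW^a,\Phi)+a(U^a,\Phi)+(\mathcal N(U^a)-F,\Phi).$$
*Then $R=U-U^a$ satisfies, whenever (2.4) holds from $t_0$,*
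$$\|R(t)\|^2+c\int_{t_0}^t\|R\|_{H^1}^2\le\|R(t_0)\|^2+C\int_{t_0}^t\Big[\|R\|^2+\int_{\mathcal E}|\nabla U^a||R|^2+|\langle\mathcal R,R\rangle|\Big].$$

*Proof.* Test the equation for $W$ with $W^a$, test the definition of $\mathcal R$ with $R$, and subtract both from (2.4). This gives
$$\tfrac12\|R(t)\|^2+\int_{t_0}^t\big[a(R,R)+(\mathcal N'(U^a)R,R)+\langle\mathcal R,R\rangle\big]\le\tfrac12\|R(t_0)\|^2,$$
because $(\mathcal N(W),W)=(\mathcal N(R),R)=0$ at almost every time. Now apply (2.2). ∎

### 2.4. Magnetic fluxes and the term $\nabla q$

Define $\Lambda(U)\in\mathsf H_{\rm har}$ by $(\Lambda(U),h)=\nu_2\int_{\partial\mathcal E}\mathcal M_2U\cdot h$ for $h\in\mathsf H_{\rm har}$. Since $u\times B$ is normal on $\partial\mathcal E$, testing with $(0,h)$ yields
$$\frac d{dt}\mathbb P_0B=\Lambda(U)+\mathbb P_0\eta.\tag{2.5}$$
For tangent $U$, one has $\Lambda(U)\perp\mathcal K$. Thus solenoidal controls conserve the $\mathcal K$-component of $B$. By (2.1), $\Lambda$ maps the smooth elements of $\mathsf H_{\rm curl}\times\mathsf H_{\rm curl}$ onto $\mathsf H_{\rm har}\ominus\mathcal K$.

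Put $b(t)=B(t)-B(0)-\int_0^t\eta$. By de Rham's theorem, there is a unique zero-mean $Q(t)\in L^2(\mathcal E)$ with
$$(Q(t),\operatorname{div}\psi)=(b(t),\psi)+\int_0^t\Big[(\nu_2\operatorname{curl}B-u\times B,\operatorname{curl}\psi)-\nu_2\int_{\partial\mathcal E}\mathcal M_2U\cdot\psi\Big]\tag{2.6}$$
for all tangent $\psi\in H^1$. We set $q=\partial_tQ$. A trajectory is physical when each $Q(t)$ is constant in $\Omega$. Testing with gradients shows that $Q$ is harmonic in $\Omega$ for every trajectory. Together with (2.5), it also gives
$$M_2=L_2=0\quad\Longrightarrow\quad\nabla Q=-(\mathrm{Id}-\mathbb P)b,\qquad\mathbb Pb\in\mathsf H_{\rm curl}.\tag{2.7}$$
In that case $\nabla q=0$ in $\mathcal E$ whenever $F$ is solenoidal and $\sigma_2$ is constant in time.

### 2.5. Strong solutions

For a time interval $I$, put
$$\|W\|_{\mathbb E(I)}=\|W\|_{L^\infty(I;H^1)}+\|W\|_{L^2(I;H^2)}+\|\partial_tW\|_{L^2(I;L^2)}.$$
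The $L^6$–$L^3$ product estimate gives
$$\|\mathcal N'(U)W\|_{L^2(I;L^2)}\le C|I|^{1/4}\|U\|_{\mathbb E(I)}\|W\|_{\mathbb E(I)}.\tag{2.8}$$

**Lemma 2.2.** *Let $\mathcal Y$ be $\mathcal H$ or $\mathcal X$, and let $\mathcal A$ be the operator in $\mathcal Y$ associated with $a$.*

*(i) The domains of $\mathcal A$ and $\mathcal A^*$ lie in $H^2$. For $\Phi\in D(\mathcal A^*)$, the field $\mathcal A^*\Phi-\nu\operatorname{curl}\operatorname{curl}\Phi$ is curl-free, and $\nu\operatorname{curl}\Phi\times n=[\mathcal M^\top\nu\Phi]_{\tan}$.*

*(ii) For $W_0\in\mathcal V\cap\mathcal Y$ and $f\in L^2(I;\mathcal Y)$, the solution of $\partial_tW+\mathcal AW=f$ starting from $W_0$ obeys*
$$\|W\|_{\mathbb E(I)}\le C(\|W_0\|_{H^1}+\|f\|_{L^2(I;L^2)}),$$
*uniformly for intervals of bounded length. This remains true for $\mathcal A^*$. It also remains true after adding a linear term whose $L^2(I';L^2)$ norm is at most $C|I'|^{1/4}\|W\|_{\mathbb E(I')}$ on all subintervals $I'$.*

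**Lemma 2.3.** *If $F$ and $\sigma$ are smooth during a time interval, then every Leray–Hopf solution belongs to $\mathbb E([t_1,t_2])\cap L^\infty(t_1,t_2;H^3)$ for some subinterval with $0<t_1<t_2<T$.*

### 2.6. Brief description of the strategy

A fast Euler flow carries fluid into $\omega$, an impulse modifies it there, and the reversed flow carries it back. To leading order, this translates the state by the pull-back of the impulse. The boundary layer created on the way has zero mean and then dissipates by itself. These translations are dense in $\mathsf H\times\mathsf H_{\rm curl}$. The remaining finitely many directions of $\mathcal X$ are steered through (2.5), and a local argument makes the result exact.

## 3. Approximate controllability

In Sections 3 and 4, $\omega$ is a ball with $\overline\omega\subset\mathcal E$. In this section, $\sigma$ and $Z$ do not depend on time.

**Proposition 3.1.** *Let $U_0,U_1\in Z+\mathcal H$ with $U_1-U_0\in\mathsf H\times\mathsf H_{\rm curl}$, and let $\delta>0$. There are $t_*\in(0,\delta)$ and a smooth solenoidal control, compactly supported in $\omega\times(0,t_*)$, such that every Leray–Hopf solution starting from $U_0$ satisfies $\|U(t_*)-U_1\|<\delta$.*

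The proof occupies Sections 3.1–3.4.

### 3.1. A return method trajectory

**Lemma 3.2.** *For each $x\in\mathcal E$ there is $\zeta\in C_c^\infty(\omega\times(0,1))$ such that the time-one flow map $X$ of $\mathbb P\zeta$ satisfies $X(x)\in\omega$.*

*Proof.* We first show that, at every $x\in\mathcal E$, the vectors $(\mathbb P\zeta)(x)$ with $\zeta\in C_c^\infty(\omega)$ span $\mathbb R^N$. Suppose that $e$ is orthogonal to all of them. Choose a ball $\omega'\subset\omega$ whose closure misses $x$, and let $G$ solve $\Delta G=\operatorname{div}(e\delta_x)$ with $\partial_nG=0$. For $\zeta\in C_c^\infty(\omega')$, write $\mathbb P\zeta=\zeta-\nabla\vartheta$. Then
$$0=-e\cdot\nabla\vartheta(x)=\int G\Delta\vartheta=-\int\nabla G\cdot\zeta.$$
Hence $G$ is constant on $\omega'$, and by analyticity on $\mathcal E\setminus\{x\}$. Since $G$ is a dipole potential plus a smooth function, $e=0$.

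By the inverse function theorem, the orbits in $\mathcal E$ of the group generated by the flows of these fields are open. As $\mathcal E$ is connected, there is only one orbit. Finally, every finite composition of such flows is the time-one map of a field $\mathbb P\zeta$ as in the statement. ∎

Choose $\xi_*,E_*\in C_c^\infty(\mathcal E)$ such that
$$\Theta=(\mathbb P\xi_*,\operatorname{curl}E_*)\quad\text{satisfies}\quad\|U_0+\Theta-U_1\|<\delta/2.$$
Write $X^*v=(DX)^\top(v\circ X)$. Lemma 3.2 and a partition of unity provide fields $\zeta_1,\dots,\zeta_J$, with time-one maps $X_j$, and $\xi_j,E_j\in C_c^\infty(\omega)$ such that
$$\xi_*=\sum_jX_j^*\xi_j,\qquad E_*=\sum_jX_j^*E_j.\tag{3.1}$$

We now define $\zeta$ as a function of a fast time $\tau\ge0$. On $[2j-2,2j-1]$, it is $\zeta_j$ shifted in time. On the whole *loop* $[2j-2,2j]$, it is **odd about the midpoint** $2j-1$. It vanishes for $\tau\ge\tau_0:=2J$. Set
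$$y=\mathbb P\zeta,\qquad Y=(y,0),\qquad F^1=\sum_j\beta(\tau-2j+1)\,(\xi_j,\operatorname{curl}E_j).$$
Here $\beta$ is a bump function of integral one, supported so close to $0$ that $y=0$ whenever $F^1\neq0$. Since $\operatorname{curl}y=\operatorname{curl}\zeta$, the field $y$ is curl-free outside $\omega$, and
$$\partial_\tau y+(y\cdot\nabla)y=\partial_\tau\zeta+\operatorname{curl}\zeta\times y+\text{a gradient}.\tag{3.2}$$

### 3.2. Boundary layers

The function $\mathfrak f=(y\cdot\nabla d)/d$ is smooth in the collar. For $x\in\partial\mathcal E$ and $z\ge0$, let the pair of tangent vectors $V(\tau,x,z)$ solve
$$\begin{gathered}\partial_\tau V+[(y\cdot\nabla)V\pm(V\cdot\nabla)y]_{\tan}+\mathfrak fz\partial_zV=\nu\partial_z^2V,\\\partial_zV|_{z=0}=-\mathcal MY,\qquad V|_{\tau=0}=0.\end{gathered}\tag{3.3}$$
The upper sign belongs to the velocity component and the lower sign to the magnetic one.

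To solve (3.3), follow the flow of $y$ on $\partial\mathcal E$ and factor out the fundamental matrix of the zeroth-order term. Then replace $z$ by $z/k$, where $k=\exp\int_0^\tau\mathfrak f$ along the flow. This leaves heat equations on the half-line with diffusivities $\nu_ik^{-2}$. Their Neumann data are smooth and vanish near $\tau=0$. Hence $V$ is smooth and, locally uniformly in $\tau$, rapidly decreasing in $z$ with all derivatives. Define
$$S=\int_z^\infty V\,dz',\qquad m=S|_{z=0}.$$

**Lemma 3.3.** *The mean $m$ is even about the midpoint of each loop and vanishes for $\tau\ge\tau_0$. For every derivative $\partial$ in $(\tau,x,z)$, of any order, $\sup_x|\partial S|$ is bounded in $L^2_z\cap L^\infty_z$ uniformly in $\tau\ge0$. Moreover,*
$$\big\|\sup_x|V|\big\|_{L^2_z}\le C(1+\tau)^{-5/4},\qquad\|\partial_zV\|_{L^\infty}\le C(1+\tau)^{-2}.\tag{3.4}$$

*Proof.* Integrating (3.3) in $z$ gives
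$$\partial_\tau m+[(y\cdot\nabla)m\pm(m\cdot\nabla)y]_{\tan}-\mathfrak fm=\nu\mathcal MY.$$
Every term other than $\partial_\tau m$ depends linearly on $y$. The reflection of $m$ about the midpoint of a loop therefore solves the same equation, and it agrees with $m$ at the midpoint. By uniqueness along characteristics, the two coincide. Thus $m$ is zero at the end of each loop and for $\tau\ge\tau_0$.

Near $\tau_0$ and afterwards, the even extension of $V$ in $z$ solves $\partial_\tau V=\nu\partial_z^2V$ on $\mathbb R$. At $\tau_0$ it is an even Schwartz function of zero mean. Its Fourier transform is therefore $O(\varkappa^2)$ near the frequency $\varkappa=0$, together with all $x$-derivatives. The bounds
$$\int\varkappa^4e^{-c\tau\varkappa^2}d\varkappa\le C\tau^{-5/2},\qquad\int|\varkappa|^3e^{-c\tau\varkappa^2}d\varkappa\le C\tau^{-2},$$
and Sobolev embedding in $x$ give (3.4). The odd extension of $S$ also solves the heat equation with Schwartz data, which gives the uniform bounds. ∎

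### 3.3. The interior profile

Define
$$\mathcal L(u,B)=\big((y\cdot\nabla)u+(\nabla y)^\top u,\ -\operatorname{curl}(y\times B)\big),$$
where $((\nabla y)^\top u)_i=\sum_ju_j\partial_iy_j$. Then
$$\mathcal N'(Y)U=\mathcal LU+(\operatorname{curl}\zeta\times u,0).\tag{3.5}$$

The first component of $\partial_\tau+\mathcal L$ transports one-forms along the flow of $y$, and so maps gradients to gradients. The second transports divergence-free vector fields, and so preserves $\mathsf H$. Consequently, $\partial_\tau W+\mathbb P\mathcal LW=0$ is solved in $\mathcal H$ by transport followed by $\mathbb P$. Solutions are unique by an energy estimate.

Given a smooth $W_0\in\mathcal H$, Duhamel's formula yields a smooth $\mathcal H$-valued solution of
$$\partial_\tau W+\mathbb P\mathcal LW=\mathbb PF^1+\mathbb P(\partial_\tau+\mathcal L)(\mathcal Dm-Z),\qquad W(0)=W_0.$$
Put $U^1=(u^1,B^1)=Z+W-\mathcal Dm$. Then
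$$(\partial_\tau+\mathcal L)U^1-F^1\ \text{ is a pair of gradients}.\tag{3.6}$$

On each loop, $\mathcal L$ and $(\partial_\tau+\mathcal L)(\mathcal Dm-Z)$ are odd about the midpoint. Without $F^1$, the solution would thus be even and would return to its value at the start of the loop.

The impulse adds $(\mathbb P\xi_j,\operatorname{curl}E_j)$ while $y=0$. This contribution is then transported by the volume-preserving map $X_j^{-1}$, and becomes $(\mathbb PX_j^*\xi_j,\operatorname{curl}X_j^*E_j)$. By (3.1),
$$U^1=Z+W_0+\Theta\qquad\text{for }\tau\ge\tau_0.\tag{3.7}$$

### 3.4. Remainder estimates

For small $\varepsilon>0$, put $\tau=t/\varepsilon$, and let $\tau$ range over $[0,\tau_\varepsilon]$ with
$$\tau_\varepsilon=\varepsilon^{-2/9},\qquad t_*=\varepsilon\tau_\varepsilon=\varepsilon^{7/9}.$$
For a profile $P$ supported in the collar, write $\{P\}=P(\tau,x,d(x)/\sqrt\varepsilon)$. Integration along normals gives
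$$\|\{P\}\|\le C\varepsilon^{1/4}\big\|\sup_x|P|\big\|_{L^2_z}.\tag{3.8}$$
Derivatives inside braces are taken at fixed $z$. We use
$$\begin{gathered}\nabla\{P\}=\{\nabla P\}-\varepsilon^{-1/2}\{\partial_zP\}\otimes n,\qquad(y\cdot\nabla)\{P\}=\{(y\cdot\nabla)P+\mathfrak fz\partial_zP\},\\\varepsilon\Delta\{P\}=\{\partial_z^2P\}+\sqrt\varepsilon\{\Delta d\,\partial_zP-2(n\cdot\nabla)\partial_zP\}+\varepsilon\{\Delta P\}.\end{gathered}\tag{3.9}$$

Since $S\cdot n=0$, the divergence-free field $V^\varepsilon=\mathcal D\{S\}$ equals $\varepsilon^{-1/2}\{V\}+\{\mathcal DS\}$. Define the approximate solution and the control by
$$U^a=\varepsilon^{-1}Y+U^1+V^\varepsilon=\varepsilon^{-1}Y+Z+W+\mathcal D(\{S\}-m),$$
$$F=\varepsilon^{-2}(\partial_\tau\zeta+\operatorname{curl}\zeta\times y,\,0)+\varepsilon^{-1}F^1+\varepsilon^{-1}(\nu_1\operatorname{curl}\operatorname{curl}\zeta+\operatorname{curl}\zeta\times u^1,\,0).$$
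Because $\{S\}-m$ vanishes on $\partial\mathcal E$, we have $U^a\in Z+\mathcal V$. The control is smooth, solenoidal and compactly supported in $\omega\times(0,t_*)$.

**Lemma 3.4.** *With $C'$ depending on $W_0$ but not on $\varepsilon$ or $\tau$, the defect of $U^a$ satisfies*
$$\varepsilon|\langle\mathcal R,\Phi\rangle|\le C'\varepsilon^{1/4}\|\Phi\|+C'\varepsilon^{1/2}\|\Phi\|_{L^2(\partial\mathcal E)}\qquad\text{for all }\Phi\in\mathcal V.$$

*Proof.* Integrating by parts and using (3.2), (3.5) and (3.6), we obtain
$$\varepsilon\langle\mathcal R,\Phi\rangle=(r_1+r_2+r_3,\Phi)+\varepsilon\int_{\partial\mathcal E}\nu(\operatorname{curl}U^a\times n-\mathcal MU^a)\cdot\Phi,$$
where
$$r_1=\varepsilon\nu\operatorname{curl}\operatorname{curl}U^1,\qquad r_2=(\partial_\tau+\mathcal N'(Y)-\varepsilon\nu\Delta)V^\varepsilon,\qquad r_3=\varepsilon\mathcal N(U^1+V^\varepsilon).$$
Clearly $\|r_1\|\le C'\varepsilon$.

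*The linear terms.* By (3.8), (3.9) and Lemma 3.3, we have $r_2=\varepsilon^{-1/2}\{P_0\}+O(\varepsilon^{1/4})$ in $L^2$, where
$$P_0=\partial_\tau V+(y\cdot\nabla)V\pm(V\cdot\nabla)y+\mathfrak fz\partial_zV-\nu\partial_z^2V.$$
Factors of $z$ occur only for $\tau\le\tau_0$, when all profiles decrease rapidly. For $\tau\ge\tau_0$, the profile $P_0$ vanishes identically.

For $\tau\le\tau_0$, its tangential part vanishes on $\partial\mathcal E$ by (3.3). Hence $P_0=d\,P_1+P_2n$ with smooth, rapidly decreasing $P_1,P_2$. With $P_3=\int_z^\infty P_2$, we get
$$\varepsilon^{-1/2}\{P_0\}=\{zP_1\}-\{\nabla P_3\}+\nabla\{P_3\}.$$
The last term is a gradient, and the others are $O(\varepsilon^{1/4})$ in $L^2$.

*The nonlinear terms.* Let $G=U^1+\{\mathcal DS\}$. This field is bounded, and $|\nabla G|\le C'(1+\varepsilon^{-1/2}|\{\partial_z\mathcal DS\}|)$. The divergence of $U^1+V^\varepsilon$ equals $\sigma$ and is bounded. If $v,v'$ are the velocity or magnetic components of $V$, then $v\cdot n=0$ gives $(\{v\}\cdot\nabla)\{v'\}=\{(v\cdot\nabla)v'\}$. Therefore
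$$|r_3|\le C'\big(\varepsilon+|\{V\}|+|\{\nabla V\}|+|\{\partial_zV\}|+|\{\partial_z\mathcal DS\}|\big),$$
and $\|r_3\|\le C'\varepsilon^{1/4}$.

*The boundary term.* Since $\operatorname{curl}Y=0$ near $\partial\mathcal E$,
$$\operatorname{curl}U^a\times n-\mathcal MU^a=-\varepsilon^{-1}(\partial_zV|_{z=0}+\mathcal MY)+O(\varepsilon^{-1/2}).$$
The leading term vanishes by (3.3). ∎

*Proof of Proposition 3.1.* Let $R=U-U^a$. By (3.9),
$$\varepsilon\|\nabla U^a\|_{L^\infty}\le C(\|\nabla y\|_{L^\infty}+\|\partial_zV\|_{L^\infty})+C'\sqrt\varepsilon.$$
By (3.4), the integral of the right-hand side over $[0,\tau_\varepsilon]$ is bounded by a constant independent of $W_0$, once $\varepsilon$ is small enough in terms of $W_0$.

Lemma 3.4, the trace inequality and Young's inequality give, for any fixed $c'>0$,
$$\varepsilon|\langle\mathcal R,R\rangle|\le c'\varepsilon\|R\|_{H^1}^2+C'\big(\varepsilon^{1/4}\|R\|+\varepsilon^{1/3}\|R\|^{2/3}\big)\le c'\varepsilon\|R\|_{H^1}^2+C'\varepsilon^{1/4}(1+\|R\|^2).$$
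Note that $\varepsilon^{1/4}\tau_\varepsilon=\varepsilon^{1/36}$. Lemma 2.1, written in the time $\tau$, and Grönwall's inequality yield
$$\|R(t_*)\|^2\le C_1\|U_0-Z-W_0\|^2+C'\varepsilon^{1/36},$$
where $C_1$ depends on neither $W_0$ nor $\varepsilon$. On the other hand, (3.4), (3.7) and (3.8) give
$$\|U^a(t_*)-Z-W_0-\Theta\|\le C\big(\varepsilon^{-1/4}\tau_\varepsilon^{-5/4}+\varepsilon^{1/4}\big)\le C\varepsilon^{1/36}.$$
Choose first $W_0$ close to $U_0-Z$, and then $\varepsilon$ small. ∎

### 3.5. Steering the fluxes in a prescribed time

We alternate fast corrections with free evolution, a familiar device of geometric control theory.

**Proposition 3.5.** *Let $U_0,U_1\in Z+\mathcal H$ with $U_1-U_0\in\mathcal X$, and let $T,\delta>0$. There are a smooth solenoidal control and a Leray–Hopf solution with $U(0)=U_0$ and $\|U(T)-U_1\|<\delta$.*

*Proof.* Let $U_*\in Z+\mathcal V$ be smooth and $\theta\le1$. Suppose that an unforced solution starts within $\theta^{1/2}$ of $U_*$. Lemma 2.1 with $U^a=U_*$ gives
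$$\sup_{[0,\theta]}\|U-U_*\|^2+\int_0^\theta\|U-U_*\|_{H^1}^2\le C\theta,\tag{3.10}$$
where $C$ depends on a bound for $\|U_*\|_{C^1}$. By the trace inequality, $\int_0^\theta\|U-U_*\|_{L^2(\partial\mathcal E)}\le C\theta^{5/4}$. Hence (2.5) yields
$$\mathbb P_0B(t)=\mathbb P_0B(0)+t\Lambda(U_*)+O(\theta^{5/4})\qquad\text{for }t\le\theta.\tag{3.11}$$

By density, we may assume that $U_1$ is smooth, without changing $\mathbb P_0B_1$. Put $k_i=\mathbb P_0B_i$, so that $k_1-k_0\in\mathsf H_{\rm har}\ominus\mathcal K$. By Section 2.4, there are smooth states $U_*(k)\in Z+\mathcal V$, depending affinely on $k\in\mathsf H_{\rm har}$, with
$$\mathbb P_0B_*(k)=k,\qquad\Lambda(U_*(k))=(k_1-k_0)/T.$$

Divide $[0,T]$ into intervals of small length $\theta$. At the start of each interval except the last, let $k$ be the current value of $\mathbb P_0B$. Use Proposition 3.1 to get within $\theta^{5/4}$ of $U_*(k)$ in a time less than $\theta^{5/4}$. Then let the solution evolve freely until the interval ends. By (3.11), $\mathbb P_0B$ has changed by $\theta(k_1-k_0)/T+O(\theta^{5/4})$. By induction, $k$ stays in a fixed bounded set, so these errors are uniform.

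At the start of the last interval, $k=k_1+O(\theta^{1/4})$. Proceed in the same way with $U_1+(0,k-k_1)$ in place of $U_*(k)$. By (3.10), $\|U(T)-U_1\|=O(\theta^{1/4})$. ∎

## 4. Local exact controllability

Let $\overline U\in\mathbb E([0,T])\cap L^\infty(0,T;H^3)$ solve (2.3) with controls $(\overline F,\bar\sigma)$.

**Proposition 4.1.** *If $R_0\in\mathcal V\cap\mathcal X$ is small enough in $H^1$, there are a solenoidal control $F$ and $R\in\mathbb E([0,T])$ with $R(0)=R_0$ and $R(T)=0$, such that $\overline U+R$ solves (2.3) with controls $(\overline F+F,\bar\sigma)$.*

### 4.1. The adjoint system

Let $\mathcal U=L^2(\omega)\times H_0^1(\omega)$, and define $\mathcal B:\mathcal U\to\mathcal X$ by $\mathcal B(\xi,E)=(\mathbb P\xi,\operatorname{curl}E)$. Then
$$\|\varphi\|_{L^2(\omega)}+\|\operatorname{curl}\Phi\|_{H^{-1}(\omega)}\le C\|\mathcal B^*\Phi\|_{\mathcal U}.\tag{4.1}$$
By Section 2.4, all terms of the equation for $R$ take values in $\mathcal X$. It reads
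$$\partial_tR+\mathcal AR+\mathbb P\mathcal N'(\overline U)R=\mathcal B\mathsf f+f,\qquad f=-\mathbb P\mathcal N(R),\tag{4.2}$$
where $\mathsf f(t)\in\mathcal U$ is the control.

For $R,\Phi\in\mathcal V$, we have $(\mathcal N'(\overline U)R,\Phi)=(R,\mathcal C\Phi)$ with a linear operator $\mathcal C$ obeying the pointwise bound
$$|\mathcal C\Phi|\le C(|\operatorname{curl}\Phi|+|\varphi|).\tag{4.3}$$
Indeed, the magnetic component is a curl, so after integration by parts it involves only $\operatorname{curl}\psi$. In the velocity component, integration by parts produces $(v\cdot\nabla)\varphi$ with $v=\bar u$ or $v=\bar B$. Here
$$(v\cdot\nabla)\varphi=\operatorname{curl}\varphi\times v-(\nabla v)^\top\varphi+\nabla(v\cdot\varphi),$$
and the gradient is orthogonal to $\mathsf H$.

Let $\Pi$ be the orthogonal projector onto $\mathcal X$, and take $\mathcal Y=\mathcal X$ in Lemma 2.2. For $\Phi\in H^1(0,T;\mathcal X)\cap L^2(0,T;D(\mathcal A^*))$, write
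$$G=-\partial_t\Phi+\mathcal A^*\Phi+\Pi\mathcal C\Phi,\qquad h=\mathbb P_0\psi\in\mathsf H_{\rm har}\ominus\mathcal K.$$
Taking the curl gives
$$(-\partial_t-\nu\Delta)\operatorname{curl}\Phi=\operatorname{curl}(G-\mathcal C\Phi).\tag{4.4}$$

### 4.2. A Carleman estimate

Fix a ball $\omega_0\Subset\omega$. Choose $\gamma\in C^\infty(\overline{\mathcal E})$ that is positive in $\mathcal E$, vanishes on $\partial\mathcal E$, and has all its critical points in $\omega_0$ [FI]. Let $\ell$ be smooth, symmetric about $T/2$, increasing on $[0,T/2]$, and equal to $t$ on $[0,T/4]$. For a large fixed $\lambda$ and for $s\ge1$, set
$$\phi=e^{\lambda\gamma}-1,\qquad K=e^{2\lambda\max\gamma}-1,\qquad\kappa=s\ell^{-8},\qquad\rho=e^{-K\kappa},\qquad w=\rho e^{\kappa\phi}.$$
We take $\lambda$ so large that $\phi\le K/10$. Then
$$\rho\le w\le\rho^{9/10},\qquad\kappa\ge cs,\qquad|\kappa'|\le C\kappa^{9/8}.$$

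We use two published estimates, valid for all large $s$ with $C$ independent of $s$. The first is from [IPY], in the form recalled in [CG, Section 2]. Let $v\in L^2(0,T;H^1)$ solve $(-\partial_t-\nu_i\Delta)v=\operatorname{div}g$ with $g\in L^2$, and let $\Sigma=\partial\mathcal E\times(0,T)$. Then
$$\begin{aligned}\iint w^2(\kappa^{-1}|\nabla v|^2+\kappa|v|^2)\le C\Big(&\|\kappa^{-1/4}\rho v\|^2_{H^{1/4,1/2}(\Sigma)}+\|\kappa^{-1/8}\rho v\|_{L^2(\Sigma)}^2\\&+\iint w^2|g|^2+\iint_{\omega_0\times(0,T)}\kappa w^2|v|^2\Big).\end{aligned}\tag{4.5}$$
Here $H^{1/4,1/2}(\Sigma)=H^{1/4}(0,T;L^2(\partial\mathcal E))\cap L^2(0,T;H^{1/2}(\partial\mathcal E))$. The sign and size of the diffusivity are accounted for by reversing and rescaling time. The second is the classical elliptic estimate [FI]: for $v\in H^2\cap H_0^1$,
$$\|e^{\kappa\phi}v\|^2\le C\big(\kappa^{-3}\|e^{\kappa\phi}\Delta v\|^2+\|e^{\kappa\phi}v\|_{L^2(\omega)}^2\big).\tag{4.6}$$

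Define
$$\mathcal I=\iint w^2\big(\kappa^{-1}|\nabla\operatorname{curl}\Phi|^2+\kappa|\operatorname{curl}\Phi|^2\big),\qquad\mathcal J=\int_0^T\kappa^2\rho^2\|\Phi\|^2,\qquad\mathcal S=\|\kappa^{-1/4}\rho\Phi\|^2_{\mathbb E([0,T])},$$
$$\mathrm{Obs}=\int_0^T\big(\rho^{9/5}\|G\|^2+\rho^{3/2}\|\mathcal B^*\Phi\|^2\big),\qquad\mathrm{Har}=\int_0^T\kappa^2\rho^2\|h\|^2.$$

**Lemma 4.2.** *For all large $s$, one has $\mathcal I+\mathcal J+\mathcal S\le C(\mathrm{Obs}+\mathrm{Har})$ with $C$ independent of $s$.*

*Proof.* **Step 1. The curl controls $\Phi$.** Since $\phi\ge cd$ in the collar, the trace theorem on the level sets of $d$ gives
$$\kappa\|e^{-\kappa\phi}A\|^2\le C\|A\|_{H^1}^2.\tag{4.7}$$
Write $\Phi-\mathbb P_0\Phi=\operatorname{curl}A$ as in Section 2.2. Then
$$\|\Phi-\mathbb P_0\Phi\|^2=(\operatorname{curl}\Phi,A)\le C\kappa^{-1/2}\|e^{\kappa\phi}\operatorname{curl}\Phi\|\,\|\Phi-\mathbb P_0\Phi\|.$$
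By analyticity, $\|\cdot\|_{L^2(\omega)}$ is a norm on $\mathsf H_{\rm har}$. Hence $\|\mathbb P_0\varphi\|\le C(\|\varphi\|_{L^2(\omega)}+\|\varphi-\mathbb P_0\varphi\|)$, and therefore
$$\mathcal J\le C(\mathcal I+\mathrm{Obs}+\mathrm{Har}).\tag{4.8}$$

**Step 2. Regularity.** The field $\kappa^{-1/4}\rho\Phi$ solves the adjoint system with zero final value. Since $|(\kappa^{-1/4}\rho)'|\le C\kappa^{7/8}\rho$, Lemma 2.2 gives
$$\mathcal S\le C\int_0^T\rho^2\big(\|G\|^2+\kappa^{7/4}\|\Phi\|^2\big)\le C(\mathrm{Obs}+s^{-1/4}\mathcal J).\tag{4.9}$$

**Step 3. The zeroth-order term.** Apply (4.6) to $(1-e^{-2\kappa\phi})\varphi$. The commutator is bounded by $Ce^{-2\kappa\phi}(\kappa|\nabla\varphi|+\kappa^2|\varphi|)$. Using (4.7) and $\Delta\varphi=-\operatorname{curl}\operatorname{curl}\varphi$, we obtain
$$\|w\varphi\|^2\le C\big(\kappa^{-3}\|w\nabla\operatorname{curl}\varphi\|^2+\rho^2\|\varphi\|_{H^1}^2+\|w\varphi\|_{L^2(\omega)}^2\big).$$
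With (4.3), this gives
$$\iint w^2|G-\mathcal C\Phi|^2\le C\big(\mathrm{Obs}+s^{-1}(\mathcal I+\mathcal J)\big).\tag{4.10}$$

**Step 4. Conclusion.** Apply (4.5) to each component of (4.4). By the parabolic trace theorem, the first boundary term is at most $C\mathcal S$. The second is at most
$$C\int_0^T\kappa^{-1/4}\rho^2\|\operatorname{curl}\Phi\|\,\|\Phi\|_{H^2}\le C(\mathcal S+s^{-1}\mathcal I).$$
For the local term, (4.1) and a cutoff give $\|\operatorname{curl}\Phi\|_{L^2(\omega_0)}^2\le C\|\mathcal B^*\Phi\|\|\Phi\|_{H^2}$. That term is therefore at most
$$C\int_0^T\big(\kappa^{-1/2}\rho^2\|\Phi\|_{H^2}^2+\kappa^{5/2}\rho^{8/5}\|\mathcal B^*\Phi\|^2\big)\le C(\mathcal S+\mathrm{Obs}).$$
Together with (4.9) and (4.10), this yields $\mathcal I\le C\,\mathrm{Obs}+Cs^{-1/4}(\mathcal I+\mathcal J)$. For large $s$, (4.8) and (4.9) finish the proof. ∎

### 4.3. Removing the harmonic part

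**Lemma 4.3.** *For a fixed large $s$, one has $\mathcal J\le C\,\mathrm{Obs}$.*

*Proof.* Testing the adjoint system with $(0,k)$, for $k\in\mathsf H_{\rm har}\ominus\mathcal K$, gives $\|h'\|\le C(\|\Phi\|_{H^1}+\|G\|)$. Hence
$$\int_0^T\rho^2\|h'\|^2\le C\big(\mathrm{Obs}+s^{-1}(\mathcal I+\mathcal J)\big).$$

On $(0,T/4)$ we have $-\kappa'\ge c\kappa$, and so $(\kappa\rho^2)'\ge c\kappa^2\rho^2$ for large $s$. Let $\chi$ equal $1$ on $[0,T/8]$ and vanish beyond $T/4$. Integrating $(\kappa\rho^2)'\|\chi h\|^2$ by parts gives
$$\int\kappa^2\rho^2\|\chi h\|^2\le C\int\rho^2\|(\chi h)'\|^2.$$
The same argument applies near $T$. With $\mathrm{Mid}=\int_{T/8}^{7T/8}\|h\|^2$, we find
$$\mathrm{Har}\le C\int_0^T\rho^2\|h'\|^2+C_s\,\mathrm{Mid}.$$
By Lemma 4.2, we can now fix $s$ so large that
$$\mathcal I+\mathcal J+\mathcal S\le C(\mathrm{Obs}+\mathrm{Mid}).\tag{4.11}$$

It remains to prove $\mathrm{Mid}\le C\,\mathrm{Obs}$. Otherwise, there is a sequence with $\mathrm{Mid}=1$ and $\mathrm{Obs}\to0$. By (4.11), it is bounded in $\mathbb E(I)$ for every compact interval $I\subset(0,T)$. Its harmonic parts lie in a finite-dimensional space and are bounded in $H^1(I)$. A subsequence thus converges weakly to some $\Phi$ with $G=0$, $\mathcal B^*\Phi=0$ and $\mathrm{Mid}=1$.

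Apply Lemma 4.2 to this $\Phi$ on a compact interval with midpoint $t_0$, using the weights of that interval with a new parameter $s\to\infty$. Since $\rho$ is largest at $t_0$, we get
$$\iint w^2|\operatorname{curl}\Phi|^2\le Cs^2\rho(t_0)^2.$$
For each $x\in\mathcal E$, one has $w\ge e^{cs}\rho(t_0)$ on a neighborhood of $(x,t_0)$. Hence $\operatorname{curl}\Phi$ vanishes there. As $x$ and $t_0$ are arbitrary, $\operatorname{curl}\Phi=0$.

Now $\varphi$ belongs to $\mathsf H_{\rm har}$ and vanishes in $\omega$, so $\varphi=0$ and $\Phi=(0,h)$. The boundary condition in Lemma 2.2(i) says that $h\in\mathcal K$. Since $h\perp\mathcal K$, this contradicts $\mathrm{Mid}=1$. ∎

### 4.4. Proof of Proposition 4.1

Let $\tilde\rho(t)=\rho(\max\{t,T/2\})$. Lemma 4.3 and the energy estimate for the adjoint system on $[0,3T/4]$ give
$$\|\Phi(0)\|^2+\int_0^T\tilde\rho^2\|\Phi\|^2\le C\int_0^T\big(\tilde\rho^{9/5}\|G\|^2+\tilde\rho^{3/2}\|\mathcal B^*\Phi\|^2\big).\tag{4.12}$$

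Let $f$ be any $\mathcal X$-valued source with $\tilde\rho^{-1}f\in L^2(0,T;L^2)$. By (4.12), the functional $\Phi\mapsto(R_0,\Phi(0))+\int(f,\Phi)$ is bounded for the Hilbert norm on the right-hand side. The Riesz theorem provides $(R,\mathsf f)$, depending linearly on $(R_0,f)$, such that
$$\int_0^T(R,G)-\int_0^T(\mathsf f,\mathcal B^*\Phi)_{\mathcal U}=(R_0,\Phi(0))+\int_0^T(f,\Phi)$$
for all $\Phi$, and
$$\|\tilde\rho^{-9/10}R\|_{L^2(L^2)}+\|\tilde\rho^{-3/4}\mathsf f\|_{L^2(\mathcal U)}\le C\big(\|R_0\|+\|\tilde\rho^{-1}f\|_{L^2(L^2)}\big).$$
Taking $\Phi(T)=0$ with arbitrary $G$ shows that $R$ solves the linear equation in (4.2), with $R(0)=R_0$.

Since $|(\tilde\rho^{-2/3})'|\le C\tilde\rho^{-9/10}$, Lemma 2.2 yields
$$\|\tilde\rho^{-2/3}R\|_{\mathbb E}\le C\big(\|R_0\|_{H^1}+\|\tilde\rho^{-1}f\|_{L^2(L^2)}\big).$$
In particular, $R(T)=0$. By (2.8),
$$\|\tilde\rho^{-1}\mathcal N(R)\|_{L^2(L^2)}\le C\|\tilde\rho^{-2/3}R\|_{\mathbb E}^2,$$
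with the corresponding bound for differences. For small $R_0$, the map $f\mapsto-\mathbb P\mathcal N(R)$ is therefore a contraction of a small ball. Its fixed point solves (4.2). ∎

## 5. Conclusion of the main results

**Proposition 5.1.** *Let $\overline U$ be an admissible target with controls $(\overline F,\bar\sigma)$, and let $[t_1,t_2]$ be given by Lemma 2.3. Let $0\le t_0<t_1$. From any state in $\overline U(t_1)+\mathcal X$ at time $t_0$, some Leray–Hopf solution reaches $\overline U(T)$ at time $T$. Its controls are $(F,\bar\sigma(t_1))$ before $t_1$ and $(\overline F+F,\bar\sigma)$ afterwards, with $F$ solenoidal.*

*Proof.* Decreasing $t_2$, we may assume that $\overline U$ satisfies (2.4) from $t_2$. Put $t_3=(t_1+t_2)/2$. By Proposition 3.5, we can arrange that $R=U-\overline U$ satisfies $\|R(t_1)\|\le\delta$. By (2.5), $R(t_1)\in\mathcal X$.

Continue with the controls of $\overline U$. Then $R$ stays in $\mathcal X$, and Lemma 2.1 gives $\int_{t_1}^{t_3}\|R\|_{H^1}^2\le C\delta^2$. Hence $\|R(t_4)\|_{H^1}\le C\delta$ for some $t_4\in(t_1,t_3)$.

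For small $\delta$, Lemma 2.2, (2.8) and a contraction argument continue $R$ as a strong solution on $[t_4,t_3]$. It satisfies $\|R(t_3)\|_{H^1}\le C\delta$, with $C$ independent of $t_4$. Proposition 4.1 on $[t_3,t_2]$ then gives $R(t_2)=0$. After $t_2$, we follow $\overline U$. ∎

**Proof of Theorem 1.5.** Necessity follows from (2.5). For sufficiency, choose a ball in $\omega$ and apply Propositions 3.5 and 5.1 with $\sigma=0$. In (b), the $\mathcal K$-component of $\bar B$ is constant, so $U_0\in\overline U(t_1)+\mathcal X$. The last assertion follows from (2.7). ∎

**Proof of Theorem 1.1.** For a physical trajectory, (2.7) gives $B(t)-B(0)=\mathbb Pb(t)$ in $\Omega$. Hence $B(t)\sim B(0)$ for all $t$. Moreover, $\mathcal K_\Omega$ is the orthogonal complement in $L^2(\Omega)$ of the restrictions of $\mathsf H_{\rm curl}$. This proves necessity in (a) and (b).

For sufficiency, take a ball $\omega\Subset\mathcal O$. Here $\mathcal X=\mathsf H\times\mathsf H_{\rm curl}$.

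In (a), extend $u_0,B_0,u_1$ to $\mathcal E$. By (1.2), $B_1$ is approximated in $L^2(\Omega)$ by fields in $B_0+\mathsf H_{\rm curl}$; fix one of them as the target. On $[0,T/2]$, take $F=0$, keep $\sigma_2=\operatorname{div}B_0$, and move $\sigma_1$ smoothly from $\operatorname{div}u_0$ to $\operatorname{div}u_1$. By (2.5), the state at $T/2$ differs from the target by an element of $\mathcal X$. Apply Proposition 3.5 on $[T/2,T]$. By (2.7), $\nabla q=0$.

In (b), we have $B_0\sim\bar B(0)\sim\bar B(t_1)$. Thus $B_0$ has an extension in $\bar B(t_1)+\mathsf H_{\rm curl}$. Move $\sigma_1$ to $\bar\sigma_1(t_1)$ during $[0,t_1/2]$ as before, and apply Proposition 5.1. By (2.7), $\nabla Q$ vanishes until $t_1$. Afterwards it has the same increments as for the target, and these vanish in $\Omega$. ∎

**Proof of Theorem 1.3.** Take a ball $\omega\Subset\mathcal O$ and extend the data to $\mathcal E$. Let $U_1$ be the extended final state in the approximate statement, and $\overline U(t_1)$ in the exact one.

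During a short initial interval, move $\sigma$ smoothly from $\operatorname{div}U_0$ to $\operatorname{div}U_1$. At the same time, apply a smooth force $\eta$ supported in $\omega$. By analyticity, the orthogonal projection of $C_c^\infty(\omega)$ onto $\mathcal K$ is surjective. By (2.5), we can therefore choose $\eta$ so that the resulting state lies in $U_1+\mathcal X$. Now apply Proposition 3.5 or 5.1. The harmonicity of $q$ was noted in Section 2.4. ∎

**Verification of Remark 1.2.** If $\Gamma_c$ is connected, so is $\mathcal O$. The divergence of an extension of $B_1-B_0$ has zero mean, and hence is the divergence of a field in $C_c^\infty(\mathcal O)$. Subtracting that field gives an extension in $\mathsf H$. If $\Omega$ is simply connected, then $\mathsf H=\mathsf H_{\rm curl}$, so $B_0\sim B_1$.

In the two examples, take a nonzero divergence-free and curl-free field $k$ in $\Omega$, tangent to $\Gamma$. There is a smooth $\vartheta$ with $k=\nabla\vartheta$ near $\overline{\Gamma_c}$. Then $h=k-\nabla\vartheta\in\mathcal K_\Omega$ and $\int_\Omega k\cdot h=\int_\Omega|k|^2\ne0$. Thus $B_0=k$ cannot be brought near zero. ∎

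**Proof of Proposition 1.4.** Choose a smooth $\vartheta$, supported near the given point, with $\partial_n\vartheta=0$. Let $g$ be the pair of tangent fields with $g\cdot U=\mathcal M_2U\cdot\nabla\vartheta$ for all tangent $U$. By assumption, we can arrange that $g\not\equiv0$. Set $U_0=-\mathcal D(d\,g)$, whose trace is $g$.

Suppose that a physical trajectory starts from $U_0$. Taking $\psi=\nabla\vartheta$ in (2.6) gives
$$\int_{\partial\mathcal E}g\cdot U(t)=0\qquad\text{for almost every }t.\tag{5.1}$$

Let $\beta\in C_c^\infty(0,1)$ have integral one, and let $V$ solve the backward problem
$$\partial_\tau V+\nu\partial_z^2V=0,\qquad\nu\partial_zV|_{z=0}=\beta g,\qquad V|_{\tau=1}=0.$$
Define $S$ and $m$ from $V$ as in Section 3.2, and put $\Phi=\varepsilon\mathcal D(\{S\}-m)$ at $\tau=t/\varepsilon$. Then $\Phi(t)\in\mathcal V$ is supported away from $\overline{\mathcal O}$. By (3.9),
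$$|\Phi|\le C\sqrt\varepsilon,\qquad|\nabla\Phi|+|\partial_t\Phi+\nu\Delta\Phi|\le C,\qquad\nu\operatorname{curl}\Phi\times n=-\beta g+O(\sqrt\varepsilon)\ \text{ on }\partial\mathcal E.$$
Also, $\nabla\Phi\to0$ locally uniformly in $\mathcal E$ as $\varepsilon\to0$.

By (2.4), $R=U-U_0$ tends to zero in $L^2(\Omega)$ as $t\to0$. The weak formulation gives
$$\int_0^\varepsilon\big[a(R,\Phi)-(R,\partial_t\Phi)\big]=-\int_0^\varepsilon\big[a(U_0,\Phi)+(\mathcal N(U),\Phi)\big].$$
The right-hand side is $o(\varepsilon)$, since $|(\mathcal N(U),\Phi)|\le C\int|U|^2|\nabla\Phi|$. Integrating by parts and using (5.1), we find that the left-hand side equals
$$\varepsilon\int_{\partial\mathcal E}|g|^2+O\Big(\int_0^\varepsilon\big(\|R\|_{L^2(\Omega)}+\sqrt\varepsilon\|R\|_{H^1}\big)\Big)=\varepsilon\int_{\partial\mathcal E}|g|^2+o(\varepsilon).$$
This is a contradiction. ∎

## Appendix. Proofs of the regularity lemmas

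**Elliptic regularity.** Suppose that $W\in\mathcal V$ satisfies
$$a(W,\Phi)=(f,\Phi)+\int_{\partial\mathcal E}g\cdot\Phi\qquad\text{for all }\Phi\in\mathcal V,$$
with $f\in H^k$ and a smooth tangent $g$. We claim that $W\in H^{k+2}$. By induction on $k$, we may assume $W\in H^{k+1}$.

Choose $G\in H^{k+1}$ with $G\times n=\nu\mathcal MW+g$, and put $j=\nu\operatorname{curl}W-G$. Then
$$(j,\operatorname{curl}\Phi)=(\mathbb P(f-\operatorname{curl}G),\Phi)$$
for $\Phi\in\mathcal V$. Both sides vanish on gradients, so this holds for all $\Phi\in H^1$. Thus $j$ has divergence and curl in $H^k$, and $j\times n=0$. By Section 2.2, $j\in H^{k+1}$, and then $W\in H^{k+2}$. The same argument applies to the adjoint form.

**Proof of Lemma 2.2.** For $\mathcal Y=\mathcal H$, part (i) follows from the above. Restricting the test functions to $\mathcal X$ changes $f$ only by an element of $\{0\}\times\mathcal K$, which is smooth and curl-free. This gives (i) for $\mathcal Y=\mathcal X$.

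After adding a constant, $\mathcal A$ is maximal accretive and sectorial by (2.2). It therefore has maximal $L^2$ regularity [dS], with trace space $[\mathcal Y,D(\mathcal A)]_{1/2}=D(\mathcal A^{1/2})$. By (i) and interpolation, both $D(\mathcal A^{1/2})$ and $D(\mathcal A^{*1/2})$ are contained in the form domain $\mathcal V\cap\mathcal Y$. By the criterion of Kato and Lions [Ka, Li], these two inclusions force equality. This proves the estimate in (ii). The additional linear term is absorbed on finitely many short intervals. ∎

**Proof of Lemma 2.3.** For a large constant $\lambda_0$, let $Z'(t)\in Z(t)+\mathcal V$ solve $a(Z',\Phi)+\lambda_0(Z',\Phi)=0$ for all $\Phi\in\mathcal V$. It is smooth in space and time on the given interval. Then $W=U-Z'$ solves
$$\partial_tW+\mathcal AW+\mathbb P\mathcal N(W+Z')=f$$
with a smooth $f$.

Choose a time $t_0$ at which $W(t_0)\in\mathcal V$ and from which (2.4) holds. Lemma 2.2, (2.8) and a contraction argument give a local solution in $\mathbb E$. Denote the corresponding state by $U^a$. It coincides with $U$ by Lemma 2.1, because
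$$\int|\nabla U^a||R|^2\le C\|U^a\|_{H^2}\|R\|\|R\|_{H^1}.$$

The time difference quotients of $W$ solve linear equations covered by Lemma 2.2 and (2.8). Multiplying them by $t-t_0$ shows that $(t-t_0)\partial_tW\in\mathbb E$ on a slightly shorter interval. Away from $t_0$, we therefore have $\partial_tW\in L^\infty(H^1)$ and $U\in L^\infty(H^2)$. Hence $\mathcal N(U)\in L^\infty(H^1)$, and elliptic regularity gives $U\in L^\infty(H^3)$. ∎

## References

[ABDG] C. Amrouche, C. Bernardi, M. Dauge, V. Girault, Vector potentials in three-dimensional non-smooth domains, *Math. Methods Appl. Sci.* 21 (1998).

[Ba] M. Badra, Local controllability to trajectories of the magnetohydrodynamic equations, *J. Math. Fluid Mech.* 16 (2014).

[CG] N. Carreño, S. Guerrero, Local null controllability of the $N$-dimensional Navier–Stokes system with $N-1$ scalar controls in an arbitrary control domain, *J. Math. Fluid Mech.* 15 (2013); arXiv:1201.1197.

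[C1] J.-M. Coron, *Control and Nonlinearity*, Amer. Math. Soc., 2007.

[C2] J.-M. Coron, On the controllability of the 2-D incompressible Navier–Stokes equations with the Navier slip boundary conditions, *ESAIM COCV* 1 (1996).

[CMS] J.-M. Coron, F. Marbach, F. Sueur, Small-time global exact controllability of the Navier–Stokes equation with Navier slip-with-friction boundary conditions, *J. Eur. Math. Soc.* 22 (2020).

[CMSZ] J.-M. Coron, F. Marbach, F. Sueur, P. Zhang, Controllability of the Navier–Stokes equation in a rectangle with a little help of a distributed phantom force, *Ann. PDE* 5 (2019).

[DL] R. Dautray, J.-L. Lions, *Mathematical Analysis and Numerical Methods for Science and Technology*, Vol. 3, Chapter IX, Springer, 1990.

[dS] L. de Simon, Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine, *Rend. Sem. Mat. Univ. Padova* 34 (1964).

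[FI] A. V. Fursikov, O. Yu. Imanuvilov, *Controllability of Evolution Equations*, Seoul National University, 1996.

[Gu] S. Guerrero, Local exact controllability to the trajectories of the Navier–Stokes system with nonlinear Navier-slip boundary conditions, *ESAIM COCV* 12 (2006).

[IPY] O. Yu. Imanuvilov, J.-P. Puel, M. Yamamoto, Carleman estimates for parabolic equations with nonhomogeneous boundary conditions, *Chin. Ann. Math. Ser. B* 30 (2009).

[IS] D. Iftimie, F. Sueur, Viscous boundary layers for the Navier–Stokes equations with the Navier slip conditions, *Arch. Ration. Mech. Anal.* 199 (2011).

[Ka] T. Kato, Fractional powers of dissipative operators II, *J. Math. Soc. Japan* 14 (1962).

[KNV] I. Kukavica, M. Novack, V. Vicol, Exact boundary controllability for the ideal magneto-hydrodynamic equations, arXiv:2108.12089.

[KO] I. Kukavica, W. Ożański, Exact boundary controllability of the 3D incompressible ideal MHD system, arXiv:2410.02588.

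[L] J. Liao, Global exact controllability of the viscous and resistive MHD system in a rectangle thanks to the lateral sides and to distributed phantom forces, *ESAIM COCV* 30 (2024), 67.

[Li] J.-L. Lions, Espaces d'interpolation et domaines de puissances fractionnaires d'opérateurs, *J. Math. Soc. Japan* 14 (1962).

[LSZ] J. Liao, F. Sueur, P. Zhang, Global small-time approximate null and Lagrangian controllability of the viscous non-resistive MHD system in a 3D domain with Navier type boundary conditions, arXiv:2505.07366.

[Ma] F. Marbach, Small time global null controllability for a viscous Burgers' equation despite the presence of a boundary layer, *J. Math. Pures Appl.* 102 (2014).

[Ri] M. Rissel, Exact controllability of incompressible ideal magnetohydrodynamics in two dimensions, *Pure Appl. Anal.* 7 (2025).

[RW] M. Rissel, Y.-G. Wang, Small-time global approximate controllability for incompressible MHD with coupled Navier slip boundary conditions, arXiv:2203.10758.
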